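# Proof of liquid-like correlation peaks in interacting Bosons at intermediate densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of Lieb's Simplified approach suggest that the ground state of a repulsive Bose gas is liquid-like at intermediate densities, in the sense that the radial distribution function $g$ and the structure factor $S$ both rise above 1. We prove that these peaks occur in the exact many-body ground state, in the thermodynamic limit. For the potential $\lambda e^{-|x|}$, they coexist on an interval of densities whenever $\lambda\ge100$. For large $\lambda$, they coexist at all densities from $1/(4\ln^3\lambda)$ to a constant times $\lambda$. For $\lambda=8$, the value used in the numerics, we obtain the peak of $S$ for $\rho\le1/600$ and that of $g$ at all large densities. For entire potentials of any strength, such as Gaussians, $S$ exceeds 1 at *every* density, and the two peaks coexist at all large densities. The upper critical density seen numerically is therefore not universal.

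## I. Introduction

Rigorous results on the Bose gas in the thermodynamic limit mostly concern extreme densities. In the dilute regime, the Lee–Huang–Yang formula is now a theorem [1], and a proof of condensation has been announced [2]. At high density, Sütő showed that the structure factor develops a maximum when the Fourier transform of the potential has a negative part [3]. That mechanism is absent for potentials of positive type.

For such potentials, what is known between the extremes is numerical. Carlen, Holzmann, Jauslin and Lieb observed a maximum of $g$ above 1, both in Lieb's Simplified approach [4] and in Monte Carlo simulations [5]. Jauslin [6] then solved the Big equation of that approach for $v=8e^{-|x|}$. He found that $g$ exceeds 1 when $\rho>\rho_*\approx0.9\times10^{-3}$ and that $S$ exceeds 1 when $\rho<\rho_{**}\approx0.2$. He proposed the coexistence of the two peaks as the signature of a liquid-like phase. The approximation behind these computations is uncontrolled, and the theorems on the Simplified approach in [7] concern effective equations. We know of no earlier proof of this coexistence for the many-body ground state with a bounded potential of positive type.

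We work directly with
$$H_N=-\frac12\sum_{i=1}^N\Delta_i+\sum_{i<j}v_L(x_i-x_j)$$
on the three-dimensional torus of side $L$, where $v_L$ is the periodization of $v$. Throughout, $v\not\equiv0$ is radial and Lipschitz, with $0\le v\le Ce^{-c|x|}$ and $\hat v\ge0$. Let $E_N$ be the ground state energy and $\psi>0$ the normalized ground state. It is unique, and is also the ground state without symmetry restriction. With $\rho_L=N/L^3$, set
$$g_L(x)=\frac{N(N-1)}{\rho_L^2}\int\psi(\tfrac x2,-\tfrac x2,x_3,\dots,x_N)^2\,dx_3\cdots dx_N .$$

We will see that $g_L$ is bounded uniformly in $L$. Every sequence with $L\to\infty$ and $\rho_L\to\rho>0$ thus has a subsequence along which $E_N/N\to e$ and $g_L$ converges weak-$*$. **Our results hold for every such limit.** We denote by $g$ the spherical average of the limit, and put
$$S(k)=1+\rho\int e^{ikx}(g(x)-1)\,dx,$$
which is a nonnegative measure.

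We say that $g$ *overshoots* if $\operatorname{ess\,sup}g>1$, and that $S$ *overshoots* if $S\le1$ fails on $\mathbb R^3\setminus\{0\}$. For a continuous function tending to 1 at infinity, as in a liquid, this means having a maximum above 1, which is the criterion of [6].

**Theorem 1.** *Let $v=\lambda e^{-|x|}$.*

*(a) If $\lambda\ge8$ and $0<\rho\le1/600$, then $S$ overshoots.*

*(b) For every $\lambda>0$, $g$ overshoots at all sufficiently large densities.*

*(c) If $\lambda\ge100$, both $g$ and $S$ overshoot on an open interval of densities containing $9\times10^{-3}$.*

*(d) There are absolute constants $\lambda_0,c_0,\delta>0$ such that, for $\lambda\ge\lambda_0$, both overshoot whenever*
$$\frac1{4(\ln\lambda)^3}\le\rho\le c_0\lambda .$$
*If also $\rho\ge1/600$, both exceed $1+\delta$.*

Call $v$ *entire* if it extends holomorphically to $\mathbb C^3$, with $|v(x+iy)|\le C_Ye^{-c|x|}$ for $|y|\le Y$ and every $Y$. Gaussians are entire. So is the convolution of $8e^{-|x|}$ with a Gaussian, however narrow.

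**Theorem 2.** *If $v$ is entire, then $S$ overshoots at every density, and $g$ overshoots at all sufficiently large densities.*

For entire potentials, the peaks therefore coexist with no condition on the coupling. In [6] the choice of potential is treated as immaterial. Theorem 2 shows that it is not: in the exact ground state, an arbitrarily slight smoothing gives $\rho_{**}=\infty$.

The results have limitations. For $\lambda=8$, the range in (a) reaches into the window predicted in [6], but we do not prove that it overlaps the range in (b). We do not prove that the peaks are absent anywhere. Finally, the two-peak criterion does not by itself exclude crystalline order.

Several of our tools are classical. The constraints imposed by $g\ge0$ and $S\ge0$ are discussed in [8], and using sum rules to force oscillations goes back to Stillinger and Lovett [9]. Inequality (4) is of Hoffmann-Ostenhof type [10], and the moment bound on $S$ is due to Puff and Mihara [11]. Testing Fourier positivity at imaginary arguments appears in [12]. What is new, to our knowledge, is the set of criteria we draw from these tools, and the positivity of the Bosonic pair correlation at imaginary separation.

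Section II contains the main arguments. Appendix A constructs trial states, Appendix B carries out the analytic continuation, and Appendix C checks some elementary inequalities. Decimal constants are hand evaluations of explicit expressions.

## II. Rigorous analysis of the intermediate density regime

We write $\int_k$ for $\int dk/(2\pi)^3$ and $\operatorname{sinc}t=\sin t/t$. We set $\ell=\rho^{-1/3}$ and $\mu_L=\rho_L\hat v(0)$. The ball $B$ of unit volume has radius $R=(3/4\pi)^{1/3}$.

### A. Pair amplitude and energy

Using $v\ge0$, and adding a particle in the constant state, we have
$$0\le E_{M+1}-E_M\le M\hat v(0)/L^3 .\tag1$$

Define the vector-valued pair amplitude
$$\Phi(x)=\rho_L^{-1}\sqrt{N(N-1)}\;\psi(\tfrac x2,-\tfrac x2,\,\cdot\,),$$
so that $g_L=\|\Phi\|^2$. Let $P$ be the total momentum of particles $3,\dots,N$. Since $\psi$ is translation invariant, the Schrödinger equation reads
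$$\Delta\Phi(x)=K(x)\Phi(x),\tag2$$
$$K(x)=H_{N-2}-E_N+\tfrac14P^2+v_L(x)+\sum_{j\ge3}\big[v_L(x_j-\tfrac x2)+v_L(x_j+\tfrac x2)\big].\tag3$$
By (1), $K(x)\ge v(x)-2\mu_L$. Now $\frac12\Delta g_L=\|\nabla\Phi\|^2+\langle\Phi,K\Phi\rangle$, and $|\nabla\sqrt{g_L}|\le\|\nabla\Phi\|$ by Cauchy–Schwarz. Hence
$$\Delta\sqrt{g_L}\ge(v-2\mu_L)\sqrt{g_L}.\tag4$$
If we average over spheres before applying Cauchy–Schwarz, we find that the spherical average $\bar g_L$ also satisfies (4).

Since $\hat v\ge0$, the function
$$z\mapsto \frac1N\Big\langle\sum_{i,j}v_L(x_i-x_j-z)\Big\rangle=v_L(z)+\rho_L\int v(x-z)g_L(x)\,dx$$
is largest at $z=0$. There it is at most $v_L(0)+\mu_L$, because $E_N\le N\mu_L/2$. This bounds the integral of $g_L$ over every small ball. By (4) and the mean value inequality, $g_L$ is uniformly bounded, as announced.

For $k\in\frac{2\pi}L\mathbb Z^3\setminus\{0\}$, let $S_L(k)=N^{-1}\langle|\sum_je^{ikx_j}|^2\rangle\ge0$. For radial Schwartz functions $w$,
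$$\lim L^{-3}\sum_{k\ne0}\hat w(k)S_L(k)=w(0)+\rho\int w\,(g-1)=\int_k\hat wS ,\tag5$$
so $S\ge0$. By mollification, the second equality also holds for $w=v$. If $T$ is the limiting kinetic energy per particle, then
$$\epsilon:=e-\tfrac\rho2\hat v(0)+\tfrac12v(0)=T+U,\qquad U:=\tfrac12\int_k\hat vS\ge0 .\tag6$$

**Lemma 3.** *(i) If $g$ does not overshoot, then $d\nu=\rho(1-g)\,dx$ is a positive measure of mass at most 1, and $S(k)=1-\int\operatorname{sinc}(|k||x|)\,d\nu$.*

*(ii) If $S$ does not overshoot, then $S=(2\pi)^3m\,\delta_0+S_{\rm r}$, where $m\ge0$, $0\le S_{\rm r}\le1$ and $\int_k(1-S_{\rm r})\le\rho+m$. Moreover $g$ is continuous, and*
$$g(x)=g(0)+\frac1\rho\int_k(1-S_{\rm r})(1-\cos kx).\tag7$$

*Proof.* For (i), take $w=e^{-s|x|^2}$ in (5) and let $s\to0$. For (ii), take for $w$ a normalized Gaussian shrinking to a point, and use $g\ge0$. The formulas follow by Fourier inversion. ∎

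We also need two upper bounds on the energy, proved in Appendix A. Let $G_\sigma$ be the centered Gaussian density with variance $\sigma^2$ in each coordinate.

**Lemma 4.** *(i) For a simple cubic or face-centered cubic lattice $\mathcal L$ of density $\rho$,*
$$e\le\frac3{4\sigma^2}+\frac12\sum_{x\in\mathcal L\setminus\{0\}}v*G_\sigma(x).\tag8$$

*(ii) Let $f(k)\le1$ be radial, piecewise continuous and bounded below by a positive constant, with $1-f=O(|k|^{-3})$ at infinity. If $Q:=\int_k(1-f)^2/f^2<4\rho$, then*
$$\epsilon\le\frac12\int_k\hat vf+\frac1{8\rho}\int_kk^2\frac{(1-f)^2}f+\frac{v(0)Q}{4\rho}.\tag9$$

Taking $f=1-s\,\mathbf 1_{|k|\le1}$ with $s$ small gives, at every density,
$$T+U<v(0)/2.\tag{10}$$
In particular $S_{\rm r}\not\equiv1$ in Lemma 3(ii), since otherwise $U\ge v(0)/2$.

### B. Radial distribution

In this subsection we suppose that $g$ does not overshoot, and derive lower bounds on the energy.

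If $v$ is radially decreasing, Lemma 3(i) shows that $\int v\,d\nu$ is largest when $\nu$ fills a ball of volume $1/\rho$. Therefore
$$e\ge e_g:=\frac\rho2\int_{|x|>R\ell}v .\tag{11}$$
This will be used at intermediate densities.

At high density we use the f-sum rule and Puff's sum rule [11]. They state that the spectral measure of $H_N-E_N$ in the vector $N^{-1/2}\sum_je^{ikx_j}\psi$ has moments $m_0=S_L(k)$, $m_1=k^2/2$ and $m_3=m_1\omega_L^2$, where
$$\omega_L^2=\frac{k^4}4+2k^2T_L+\rho_L\int g_L(x)(1-\cos kx)\,\partial_{\parallel}^2v(x)\,dx .$$
Here $\partial_\parallel$ is the derivative along $k$, and $T_L$ is the kinetic energy per particle, which is isotropic by cubic symmetry. Hölder's inequality $m_1^3\le m_0^2m_3$ gives $S_L\ge k^2/(2\omega_L)$. For the exponential potential, this follows by mollifying $v$ at fixed $N$ and $L$.

As $L\to\infty$, $\omega_L^2$ converges locally uniformly in $k\ne0$. We average over the direction of $k$, using the convexity of $s\mapsto s^{-1/2}$. The last term of $\omega_L^2$ then becomes $\rho k^2\hat v(k)$, minus the $\nu$-integral of the angular average of $(1-\cos kx)\partial_\parallel^2v$. For exponential and for entire potentials, this function is bounded by $C(1+|k|)$. Together with (10), this gives
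$$S(k)\ge\Big(1+\frac{4\rho\hat v(k)+C}{k^2}\Big)^{-1/2}\qquad(|k|\ge1),\tag{12}$$
with $C$ independent of $\rho$.

On the other hand, write $|\nu|$ for the mass of $\nu$. Then
$$S(k)=1-|\nu|+\int\big(1-\operatorname{sinc}(|k||x|)\big)d\nu,\qquad 2U=v(0)(1-|\nu|)+\int(v(0)-v)\,d\nu .$$
Consequently,
$$\text{if }\ 1-\operatorname{sinc}(|k|r)\le A\,(v(0)-v(r))\ \text{ for all }r,\quad\text{then }\ S(k)\le2AU\le2A\epsilon .\tag{13}$$
The limit $r\to\infty$ of the hypothesis gives $1\le Av(0)$, which takes care of the terms $1-|\nu|$.

*Proof of Theorem 1(b).* Here $\hat v=8\pi\lambda(1+k^2)^{-2}$. Let $\kappa=(32\pi\lambda\rho)^{1/6}\to\infty$. By (12), $S(\kappa)\ge2^{-1/2}-o(1)$.

We have $1-\operatorname{sinc}t\le\min(t/\pi,2)$ and $(1-e^{-r})^{-1}\le1+1/r$. So (13) applies at $|k|=\kappa$ with $A=(\kappa/\pi+2)/\lambda$, and
$$\liminf\frac{\kappa\epsilon}\lambda\ge\frac\pi{2\sqrt2}>1.11 .\tag{14}$$

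For the upper bound, let $s(q)=q^3/\sqrt{1+q^6}$ and use (9) with $f=\max\{s(|k|/\kappa),\kappa^{-3/2}\}$. Splitting the integral at $|k|=\kappa^{1/2}$ and using $(1/s-1)^2\le q^{-6}$, we find $Q=O(\kappa^{9/2})$. Since $\hat v\le8\pi\lambda k^{-4}$,
$$\epsilon\le\frac{2\lambda}{\pi\kappa}\int_0^\infty\Big(\frac s{q^2}+q^4\frac{(1-s)^2}s\Big)dq+O(\kappa^{-3/2}).$$
The integral equals
$$2\int_0^\infty q\big(\sqrt{1+q^6}-q^3\big)dq=\frac{\Gamma(\frac13)\Gamma(\frac16)}{5\sqrt\pi}<1.683 .$$
Thus $\limsup\kappa\epsilon/\lambda<1.08$, which contradicts (14). ∎

*Proof of Theorem 2 for $g$.* An entire potential is a Schwartz function. Let $k_0=\rho^{1/100}$. Then $\rho\hat v(k_0)\to0$, so $S(k_0)\ge1-o(1)$ by (12).

Since $\hat v\ge0$ and $v$ decays, $v(0)-v(r)\ge c\min(r^2,1)$. So (13) applies with $A=Ck_0^2$, and $\epsilon\ge c\rho^{-1/50}$.

Now use (9) with $f=\rho^{-1/3}$ for $|k|\le k_0$ and $f=1$ elsewhere. It gives $\epsilon=O(\rho^{-1/4})$, a contradiction for large $\rho$. ∎

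The last bound also gives $T=O(\rho^{-1/4})$. The normalized one-body density matrix is at least $1-T|x|^2$. In this regime the gas is therefore coherent over distances much larger than $\ell$, unlike a crystal of localized particles.

### C. Structure factor

We give three criteria for $S$ to overshoot. The first is dual to (11). Suppose that $S$ does not overshoot and that $\hat v$ is radially decreasing. The ball $|k|<2\pi R/\ell$ has $\int_k$-measure $\rho$, so Lemma 3(ii) gives
$$\int_k\hat v(1-S_{\rm r})\le\int_k\hat v\,\mathbf 1_{|k|<2\pi R/\ell}+m\hat v(0).$$
The last term cancels the contribution of the atom to $2U$. Hence
$$e\ge e_S:=\frac\rho2\hat v(0)-\frac12v(0)+\frac12\int_k\hat v\,\mathbf 1_{|k|>2\pi R/\ell}.\tag{15}$$

The second criterion says that $S$ overshoots if repulsion forces $g$ to grow faster than $r^2$.

**Proposition 5.** *Let $b>2\rho\hat v(0)$. Suppose that $u\in C^2[0,r_0]$ vanishes at $0$, is positive on $(0,r_0]$, and satisfies*
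$$u''\le(v-b)u,\qquad r_0u'(r_0)>2u(r_0).$$
*Then $S$ overshoots.*

*Proof.* For large $L$, (4) shows that $\phi=r\sqrt{\bar g_L}$ satisfies $\phi''\ge(v-b)\phi$. The Wronskian $\phi'u-\phi u'$ vanishes at $0$ and is nondecreasing. So $r^2\bar g_L/u^2$ is nondecreasing on $(0,r_0]$, and the same is true of its weak limit $r^2g/u^2$.

Suppose that $S$ does not overshoot. In (7), we may replace $\cos kx$ by $\operatorname{sinc}(|k|r)$. The function $(1-\operatorname{sinc}t)/t^2$ is positive and decreasing. Indeed, its derivative has the sign of $3\sin t-t(2+\cos t)$, and
$$\frac d{dt}\Big(t-\frac{3\sin t}{2+\cos t}\Big)=\Big(\frac{1-\cos t}{2+\cos t}\Big)^2\ge0 .$$
Since $S_{\rm r}\not\equiv1$, it follows that $g/r^2$ is positive and nonincreasing. Dividing $r^2g/u^2$ by it, we see that $u/r^2$ is nonincreasing on $(0,r_0]$. This contradicts the condition at $r_0$. ∎

*Proof of Theorem 1(a).* We have $2\rho\hat v(0)=16\pi\lambda\rho<b:=0.671\lambda/8$. Take $u=r+r^3-r^4/6$ and $r_0=1.4$. Then
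$$r_0u'(r_0)-2u(r_0)=r_0(r_0^2-r_0^3/3-1)>0 .$$
In Appendix C we check that
$$u''\le(8e^{-r}-0.671)\,u\quad\text{on }[0,1.4].\tag{16}$$
The bracket is positive there, so it is at most $v-b$ for $\lambda\ge8$. Proposition 5 applies. ∎

The third criterion rests on Bose symmetry.

**Proposition 6.** *If $v$ is entire, then $g$ extends to an entire function on $\mathbb C^3$, and $g(iy)\ge0$ for all $y\in\mathbb R^3$.*

The reason is that $\Phi$ is real and even, so $\Phi(iy)$ is real and $g_L(iy)$ is the integral of a square. Appendix B gives the bounds, uniform in the volume, that carry this to the limit.

*Proof of Theorem 2 for $S$.* Suppose that $S$ does not overshoot. By (7) and Proposition 6, the finite positive measure $(1-S_{\rm r})\,dk$ has an entire Fourier transform. Such a measure has all exponential moments, and the extension is still given by the Fourier integral [13, Theorem 7.1.1, applied along a line]. Thus
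$$g(iy)=g(0)-\frac1\rho\int_k(1-S_{\rm r})(\cosh ky-1).$$
Since $S_{\rm r}\not\equiv1$ is radial, the right side tends to $-\infty$ as $|y|\to\infty$. This contradicts $g(iy)\ge0$. ∎

### D. Coexistence of the two peaks

*Proof of Theorem 1(c).* Let $\rho=0.009$ and $\lambda\ge100$.

For $S$, apply Proposition 5 with $b=0.453\lambda$, $u=\sinh(3.9r)$ and $r_0=\frac12$. The hypotheses hold because $16\pi\rho<0.453$, $100(e^{-1/2}-0.453)>3.9^2$ and $1.95\coth1.95>2.03$.

For $g$, we have $R\ell=2.98233\ldots$, and so
$$e_g=4\pi\rho\lambda\,e^{-R\ell}\big(1+R\ell+\tfrac12R^2\ell^2\big)>0.0483\,\lambda .$$
In Appendix C we evaluate (8) for the face-centered cubic lattice with $\sigma=1$, and find
$$e\le0.75+0.0406\,\lambda .\tag{17}$$
For $\lambda\ge100$ this is less than $e_g$, so (11) fails and $g$ overshoots. The inequalities are strict, and the bounds are continuous in $\rho$, so both conclusions hold on an open interval. ∎

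For (d), we compare both $e_g$ and $e_S$ with the classical energy $e_{\rm cl}=\frac12\sum_{n\in\mathbb Z^3\setminus\{0\}}v(\ell n)$. Put
$$\gamma_t(x)=e^{-\pi t|x|^2},\qquad\Theta(t)=\sum_{n\ne0}\gamma_t(n),\qquad I(t)=\int_{|x|>R}\gamma_t,\qquad D=I-\Theta .$$

**Lemma 7.** *$D(t)\ge\frac1{10}e^{-\pi(t-1)}$ for $t\ge1$, and $D(t)\ge\frac t{10}$ for $t\le1$.*

*Proof.* We have $\Theta(1)<0.283$. Also $\int_{|x|<r}\gamma_1=\operatorname{erf}(\sqrt\pi r)-2re^{-\pi r^2}$, which gives $J:=\int_{R<|x|<1}\gamma_1>0.39$.

For $t\ge1$, use $\Theta(t)\le e^{-\pi(t-1)}\Theta(1)$ and $I(t)\ge e^{-\pi(t-1)}J$.

For $t\le1$, Poisson summation gives $D(t)=\int_B(1-\gamma_t)-t^{-3/2}\Theta(1/t)$. The first term is concave in $t$ and vanishes at $0$, so it is at least $tI(1)\ge tJ$. The subtracted term is at most $t^{-3/2}e^{-\pi(1/t-1)}\Theta(1)\le t\,\Theta(1)$. ∎

*Proof of Theorem 1(d).* Apply Poisson summation to (8), for the simple cubic lattice. Since $0\le\hat v\hat G_\sigma\le\hat v$,
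$$e\le e_{\rm cl}+\frac3{4\sigma^2}+\frac12\big(v(0)-v*G_\sigma(0)\big).$$
The bracket is at most $\sqrt3\lambda\sigma$. Choosing $\sigma=\lambda^{-1/3}$ gives
$$e\le e_{\rm cl}+2\lambda^{2/3}.\tag{18}$$

The potential is a mixture of Gaussians:
$$v(\ell x)=\int_0^\infty\gamma_t(x)W(t)\,dt,\qquad W(t)=\frac{\lambda\ell}{2\pi}t^{-3/2}e^{-\ell^2/(4\pi t)} .$$
By linearity, and Poisson summation for the second identity,
$$2(e_g-e_{\rm cl})=\int D(t)W(t)\,dt,\qquad2(e_S-e_{\rm cl})=\int t^{-3/2}D(1/t)W(t)\,dt .$$
Keep only the range $1+\ell\le t\le2(1+\ell)$ and use Lemma 7. Both differences are then at least $c_1\lambda\ell e^{-7\ell}$, with $c_1$ absolute. For $c_0$ small and $\lambda$ large, this exceeds $2\lambda^{2/3}$ whenever
$$(c_0\lambda)^{-1/3}\le\ell\le\tfrac1{30}\ln\lambda .$$
In this range (11) and (15) both fail, so both functions overshoot.

Next let $\frac1{30}\ln\lambda\le\ell\le4^{1/3}\ln\lambda$. For large $\lambda$, $S$ overshoots by part (a). Taking $\sigma=1$ in (8) gives $e\le\frac34+C\lambda e^{-\ell}$, whereas $e_g\ge2\pi R^2\lambda\ell^{-1}e^{-R\ell}$. Since $4^{1/3}R=(3/\pi)^{1/3}<1$, the ratio $e/e_g$ tends to $0$ as $\lambda\to\infty$, uniformly in this range. So $g$ overshoots too.

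It remains to bound the heights when $\ell^3\le600$. Define
$$F(t)=\int\gamma_t(x)g(\ell x)\,dx,\qquad\tilde F(t)=\int\gamma_t(\xi)S(2\pi\xi/\ell)\,d\xi .$$
Both are nonnegative. By (5), $F(t)+1=t^{-3/2}(\tilde F(1/t)+1)$, and $\Theta$ satisfies the same relation with itself. By (18),
$$\int(F-\Theta)W\,dt\le4\lambda^{2/3}.\tag{19}$$

Suppose that $g\le1+\delta$, and put $h(x)=1+\delta-g(\ell x)\in[0,1+\delta]$. From $\tilde F\ge0$ we get $\int\gamma_sh\le1+\delta s^{-3/2}$. For $s<t$, the function $\gamma_t-\gamma_{t-s}(R)\gamma_s$ is positive exactly on $B$, so
$$\int\gamma_th\le\gamma_{t-s}(R)\,(1+\delta s^{-3/2})+(1+\delta)\int_B\big(\gamma_t-\gamma_{t-s}(R)\gamma_s\big).$$
With $s=\sqrt\delta$, this yields $F\ge I-o(1)$ as $\delta\to0$, uniformly on any fixed interval $[t_0,1/t_0]$.

Outside that interval, use $F-\Theta\ge-\Theta(t)$ for large $t$ and $F-\Theta\ge-t^{-3/2}\Theta(1/t)$ for small $t$. These bounds contribute $o(\lambda\ell)$ to (19) as $t_0\to0$. Choosing first $t_0$ and then $\delta$ small, Lemma 7 makes the left side of (19) at least $c_2\lambda\ell$, with $c_2$ absolute. This is impossible if $c_0$ is small enough.

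Exchanging $F$ and $\tilde F$ proves the claim for $S$. An atom of $S$ at the origin adds the same constant to $\tilde F(t)$ and to the bound on $\int\gamma_sh$. Since $\gamma_{t-s}(R)\le1$, it does not affect the conclusion. ∎

The positivity of $D$ also covers any of our potentials that is a positive mixture of Gaussians. At any prescribed density, a sufficiently large multiple of such a potential produces both peaks.

## III. Conclusion

The two-peak signature proposed in [6] occurs in the exact ground state. For exponential potentials with $\lambda\ge100$ it occurs at explicit intermediate densities, and for large $\lambda$ it fills a window whose ends tend to $0$ and $\infty$. For entire potentials it occurs at every coupling, and the peak of $S$ never disappears.

Two questions remain open. The first is coexistence at $\lambda=8$, where we have established each peak only in a separate range of densities. The second is the absence of long-range positional order in part of the window, which would justify calling the phase a liquid.

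## Appendix A: Trial states

*Proof of Lemma 4(i).* Fit a slightly dilated copy of $\mathcal L$ on the torus, with $N'\ge N$ sites and $N'/N\to1$. By (1), $E_N\le E_{N'}$. Place one particle at each site, in the square root of the periodization of $G_{\sigma/\sqrt2}$. No symmetrization is needed, because $E_{N'}$ is the bottom of the unrestricted spectrum.

By convexity of the kinetic energy in the density, each particle has kinetic energy at most $3/(4\sigma^2)$. The displacement of one particle relative to another has law $G_\sigma$, which gives the sum in (8). ∎

*Proof of Lemma 4(ii).* We use a translation-invariant quasi-free state, as in [14]. For $k\ne0$, take
$$n_k=\langle a_k^*a_k\rangle=\frac{(1-f)^2}{4f},\qquad\alpha_k=\langle a_ka_{-k}\rangle=-\frac{1-f^2}{4f}.$$
These satisfy $\alpha^2=n(1+n)$ and $n+\alpha=(f-1)/2$. Put the zero mode in a coherent state, chosen so that the mean particle number is $N$. This is possible because $\rho_+:=\int_kn\le Q/4<\rho$.

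The particle number has variance $O(L^3)$. By (1), the energy of this state is therefore at least $E_N-O(L^{3/2})$. Wick's rule gives
$$\rho e\le\int_k\frac{k^2}2n+\frac{\rho^2}2\hat v(0)+(\rho-\rho_+)\int_k\hat v\,\frac{f-1}2+\frac12\int v\,(\check n^2+\check\alpha^2),$$
where the check denotes the inverse Fourier transform. The term containing $\rho_+$ is at most $v(0)Q/8$. So is the last term, by Plancherel's theorem, $v\le v(0)$ and $n^2+\alpha^2\le(1-f)^2/(4f^2)$. This gives (9). ∎

## Appendix B: Continuation to imaginary separations

We prove Proposition 6. Constants may depend on $v$ and $\rho$, but not on $L$, except in Step 1.

**Step 1: analyticity in finite volume.** The Fourier coefficients of the total potential $V$ decay faster than any exponential. Given $a,n>0$, let $w(p)=e^{\min(a|p|,n)}$, so that $w(p)\le e^{a|p-q|}w(q)$. The Schrödinger equation and Young's inequality give
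$$\|(p^2/2-E_N)w\hat\psi\|_2\le C_a\|w\hat\psi\|_2,\qquad C_a=\sum_qe^{a|q|}|\hat V(q)| .$$
The part of the right side where $p^2/2-E_N\ge2C_a$ can be absorbed in the left side. This bounds $\|w\hat\psi\|_2$ uniformly in $n$. Hence $\psi$ is entire, and (2) holds at complex separations $z$.

The function $g_L(z)=\int\Phi(z)^2\,dx_3\cdots dx_N$ is entire, and $|g_L(z)|\le\|\Phi(z)\|^2$. Since $\Phi$ is real at real arguments, and even by Bose symmetry,
$$\overline{\Phi(iy)}=\Phi(-iy)=\Phi(iy).$$
Thus $g_L(iy)\ge0$.

**Step 2: local stability.** Let $p$ be the periodization of a small multiple of $e^{-c\sqrt{1+|x|^2}}$. Then $0<p\le\frac12$, $|\nabla p|\le cp$, and the integral of $p$ over the torus is bounded. Write $p_j=p(x_j-\xi)$, where $\xi$ is any point. We claim that, for $M\le N$ and every $A>0$,
$$A\sum_{j=1}^Mp_j\le H_M-E_M+C_A .\tag{20}$$

For $X\subset\{1,\dots,M\}$, put $\chi_X^2=\prod_{j\in X}p_j\prod_{j\notin X}(1-p_j)$. These functions sum to 1, and $\sum_X|\nabla\chi_X|^2\le C\sum_jp_j$. Dropping the kinetic energy of the particles in $X$ and using (1), we get
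$$H_M\ge E_M-\mu_L|X|+\sum_{i<j,\ \{i,j\}\cap X\ne\emptyset}v_L(x_i-x_j).$$
The IMS localization formula $H_M=\sum_X\chi_XH_M\chi_X-\frac12\sum_X|\nabla\chi_X|^2$ then gives
$$H_M-E_M\ge\sum_{i<j}p_i\,v_L(x_i-x_j)-C\sum_jp_j .$$

Tile the torus by cubes $\square$ of size of order one, small enough that $v\ge v(0)/2$ between any two points of a cube. On each cube, $p(\cdot-\xi)$ is comparable to a constant $p_\square$. If $n_\square$ is the number of particles in the cube, then
$$H_M-E_M-A\sum_jp_j\ge\sum_\square p_\square\big[c\,n_\square(n_\square-1)-C(1+A)n_\square\big].$$
Each bracket is bounded below, and $\sum_\square p_\square\le C$. This proves (20).

**Step 3: bounds uniform in the volume.** For $|y|\le Y$, the potentials in (3) at $z=x+iy$ satisfy $|v_L(x_j\pm z/2)|\le C_Y\,p(x_j\pm x/2)$. Using (20) twice, together with (1), we obtain
$$\operatorname{Re}K(x+iy)\ge-C_Y .$$

Let $\eta(x)=e^{-\sqrt{1+|x|^2}}$, and set
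$$Z(y)=\int_{\mathbb R^3}\eta^2\|\Phi(x+iy)\|^2dx,\qquad Z_1(y)=\int_{\mathbb R^3}\eta^2\|\nabla\Phi(x+iy)\|^2dx .$$
Take the scalar product of (2) with $\eta^2\Phi$ and integrate by parts. Since $|\nabla\eta|\le\eta$, we get $Z_1\le C_YZ+2\sqrt{ZZ_1}$, and hence $Z_1\le(2C_Y+4)Z$.

By the Cauchy–Riemann equations, $|\nabla_yZ|\le2\sqrt{ZZ_1}\le C_Y'Z$. Also $Z(0)=\int\eta^2g_L\le C$. Gronwall's lemma now bounds $Z(y)$ for $|y|\le Y$, uniformly in $L$.

The entire functions $g_L$ are thus bounded in $L^1_{\rm loc}(\mathbb C^3)$, and hence locally uniformly. By Montel's theorem, their limit is entire and is nonnegative on $i\mathbb R^3$. Averaging over rotations preserves both properties. ∎

## Appendix C: Elementary inequalities

*Proof of (16).* Put $d=r-1\in[-1,0.4]$. Then
$$u''/r=4-2d,\qquad u/r=\tfrac{11}6+\tfrac32d+\tfrac12d^2-\tfrac16d^3>0,$$
and $8e^{-r}\ge2.943\,(1-d+d^2/2-d^3/6)$ by Taylor's theorem. Multiplying out, $[(8e^{-r}-0.671)u-u'']/r$ is at least
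$$\tfrac{0.992}6+0.0125\,d-0.58075\,d^2-\tfrac{3.253}6d^3+0.4905\,d^4(1-d)+0.08175\,d^6 .$$
The last two terms are nonnegative. For $0\le d\le0.4$, the rest exceeds $0.165-0.093-0.035>0$. For $-1\le d\le0$, it exceeds $0.165-0.013-0.1>0$, because $\max_{x\ge0}(ax^2-bx^3)=4a^3/(27b^2)$. ∎

*Proof of (17).* Let $\varphi$ be the standard normal density on $\mathbb R$. For $|x|=r$,
$$r\,(v*G_1)(x)=\lambda\int_{\mathbb R}se^{-|s|}\varphi(r-s)\,ds .$$
Write $se^{-|s|}=se^{-s}+2s\sinh(s)\mathbf 1_{s<0}$. The first term contributes $(r-1)e^{1/2-r}$ to the integral. For $r\ge2$, the second contributes at most
$$\varphi(r)\int_0^\infty2s\sinh(s)e^{-rs}ds\le\varphi(r).$$
Hence $v*G_1\le1.65\,\lambda(1-1/r)e^{-r}$ for $r\ge5$.

The face-centered cubic lattice of density $0.009$ has nearest-neighbor distance $a=(\sqrt2/\rho)^{1/3}>5.396$. Its shells $|x|^2=ja^2$ contribute to $\sum(1-1/|x|)e^{-|x|}$ as follows.

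| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| number of sites | 12 | 6 | 24 | 12 | 24 | 8 | 48 | 6 |
| upper bound, in units of $10^{-5}$ | 4434 | 253 | 188 | 23 | 13 | 2 | 3 | 1 |

A ball of radius $r$ contains at most $(1+2r/a)^3$ sites. The remaining sites therefore contribute at most
$$\int_{3a}^\infty(1+2r/a)^3e^{-r}dr<4\times10^{-5}.$$
The total is below $0.04921$, and $\frac12\times1.65\times0.04921<0.0406$. Inserting this in (8) gives (17). ∎
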